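\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{defn}{{\bf Definition}}[section]
\newtheorem{lemma}[defn]{{\bf Lemma}}
\newtheorem{prop}[defn]{{\bf Proposition}}
\newtheorem{theo}[defn]{{\bf Theorem}}
\newtheorem{cor}[defn]{{\bf Corollary}}
\newtheorem{remark}[defn]{{\bf Remark}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}[2]{{\rm lk}_{#1}(#2)}

\begin{document}
\title{\bf Tightness of two-dimensional complexes is decidable in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-5mm}

\noindent{\bf Abstract:\ } {\small A connected simplicial complex is \emph{tight} over a field if the homology of each induced subcomplex injects into the homology of the whole complex. This imposes exponentially many conditions. We show that the conditions on first homology can be checked in polynomial time, for every simplicial complex. Hence tightness is decidable in polynomial time for all $2$-dimensional complexes and for all $3$-dimensional weak pseudomanifolds, with or without boundary. For the latter class, an earlier algorithm was efficient only when the dual graph has small treewidth. We also prove that the $\sigma$- and $\mu$-vectors in the tightness criterion of Bagchi and Datta are $\#{\rm P}$-hard to compute, already for triangulations of $S^2$ and $S^3$ respectively.}

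\bigskip

\noindent {\small {\em MSC 2020\,:} 57Q15, 05E45, 68Q25.

\noindent {\em Keywords\,:} Tight complex; Neighborly surface; Weak pseudomanifold; Polynomial time algorithm.}

\section*{Introduction}

Tightness is a homological form of convexity. Its combinatorial theory was developed by Banchoff and K\"uhnel (see \cite{K}). For a complex with $n$ vertices, the definition asks for a test of all $2^n$ induced subcomplexes. Bagchi, Burton, Datta, Singh and Spreer \cite{BBDSS} took up the problem of deciding tightness efficiently. A closed surface is tight over $\ZZ_2$ exactly when its edge graph is complete. Beyond this case, they found
\begin{itemize}
\item a polynomial time algorithm for closed $3$-manifolds,
\item an algorithm for combinatorial $4$-manifolds that is fixed parameter tractable in the treewidth of the vertex links,
\item an algorithm over $\ZZ_2$ for weak pseudomanifolds of a fixed dimension that is fixed parameter tractable in the treewidth of the dual graph.
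\end{itemize}
Bagchi, Datta and Spreer \cite{BDS1,BDS2} characterized the tight closed $3$-manifolds. None of these results covers arbitrary $2$-dimensional complexes, whose vertex links can be arbitrary graphs.

Our main result (Theorem \ref{thm:main}) solves the problem in dimension two. It also removes the treewidth assumption for weak pseudomanifolds of dimension three. The starting point is the fact from \cite{BDS1} that induced cycles in the vertex links of a tight complex span neighborly surfaces. We determine how such a surface can sit in the complex (Proposition \ref{prop:char}). In Section \ref{sec:mu} we show that evaluating the numerical criterion of Bagchi and Datta \cite{BD} is hard even for $2$-dimensional complexes. We do not settle the problem for manifolds of arbitrary dimension.

\section{Preliminaries}

Simplicial complexes are finite, and are given by listing their faces. We fix a field $\FF$, and all chains have coefficients in $\FF$. The vertex set of $X$ is $V(X)$, and $X[W]$ is the subcomplex induced on $W\subseteq V(X)$. The same notation is used for graphs. We write $xyz$ for $\{x,y,z\}$, and we often identify a path or a cycle with its vertex set.

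A {\em clique} in a graph is a set of pairwise adjacent vertices. A {\em hole} is an induced cycle of length at least four, and a graph without holes is {\em chordal}. For $v\in V(X)$, let $G_v$ be the graph on $V(X)-v$ in which $xy$ is an edge if and only if $vxy\in X$. Up to isolated vertices, this is the edge graph of the link $\lk{X}{v}$.

A pure $d$-dimensional complex is a {\em weak pseudomanifold} if no $(d-1)$-face lies in three facets. A complex is {\em neighborly} if its edge graph is complete. A {\em neighborly surface} is a neighborly triangulation of a closed surface. If it has $m$ vertices, then it has $m(m-1)/3$ triangles and Euler characteristic $m(7-m)/6$. In particular $m\neq 5$. It is {\em $\FF$-orientable} if it carries a non-zero $2$-cycle.

We say that $S\subseteq V(X)$ {\em spans} the $2$-skeleton of $X[S]$. A {\em surface of $X$} is a set $S$ of at least six vertices that spans a neighborly surface. For $u\in S$ we then put $C^S_u=G_u[S-u]$. This is a hole of $G_u$ of length at least five.

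We call $X$ {\em tight in degree $i$} if $H_i(X[W])\to H_i(X)$ is injective for every $W\subseteq V(X)$. We call $X$ {\em tight} if it is connected and tight in every degree. A connected complex is tight in degree zero if and only if it is neighborly. A complex of dimension at most $d$ is tight in every degree $i\geq d$. For the other degrees we use the following standard criterion.

\begin{prop}\label{prop:local}
Let $i\geq 1$. Then $X$ is tight in degree $i$ if and only if, for all $v\in V(X)$ and $W\subseteq V(X)-v$, every $i$-cycle of $\lk{X}{v}$ with vertices in $W$ bounds in $X[W]$. In particular, $X$ is tight in degree one if and only if every induced cycle $C$ of every $G_v$ bounds in $X[C]$.
\end{prop}

\begin{proof}
A cycle $z$ of $\lk{X}{v}$ bounds the cone $v\ast z$ in $X$, so the condition is necessary.

For sufficiency it is enough to show that each map $H_i(X[W])\to H_i(X[W\cup v])$ is injective. Let $z$ be an $i$-cycle of $X[W]$ with $z=\partial(v\ast c+D)$, where $c$ is a chain of $\lk{X}{v}$ with vertices in $W$ and $D$ is a chain of $X[W]$. Since $z$ avoids $v$, we have $\partial c=0$ and $z=c+\partial D$. By assumption $c$ bounds in $X[W]$, and hence so does $z$.

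The last statement holds because the induced cycles of a graph generate its cycle space.
\end{proof}

The next result is proved in \cite{BDS1} for tight complexes. We include a proof, since we assume tightness in degree one only.

\begin{prop}[Bagchi, Datta and Spreer]\label{prop:bds}
Let $X$ be tight in degree one, and let $C$ be an induced cycle of $G_v$. Then $C\cup v$ spans an $\FF$-orientable neighborly surface.
\end{prop}

\begin{proof}
Let $u\in C$, and let $a,b$ be its neighbors on $C$. Let $\{a,b\}\subseteq W\subseteq C-u$. We claim that $a$ and $b$ are connected in $G_v[W]$ if and only if they are connected in $G_u[W]$.

An $a$-$b$ path in $G_v[W]$ forms a cycle of $G_v$ together with $u$. This cycle bounds a chain $u\ast c+D$, where $c$ is a $1$-chain of $G_u[W]$ and $D$ is a chain of $X[W]$. Comparing the terms that contain $u$ gives $\partial c=\pm(a-b)$. So $a$ and $b$ are connected in $G_u[W]$. Exchanging $u$ and $v$ proves the converse.

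By the claim, $G_u[C-u]$ contains an $a$-$b$ path, and a shortest such path uses every vertex of $C-u$. Hence $G_u[C-u]$ is this path. In $G_u$, the neighbors of $v$ in $C-u$ are exactly $a$ and $b$. Thus every vertex link in the complex spanned by $C\cup v$ is a cycle through all the other vertices, and this complex is a neighborly surface. Finally, $C=\partial D'$ for a chain $D'$ of $X[C]$, and $v\ast C-D'$ is a non-zero $2$-cycle.
\end{proof}

It follows that, when $X$ is tight in degree one, every surface of $X$ is $\FF$-orientable.

In Section \ref{sec:mu} we need the following result. Hardness always refers to polynomial time Turing reductions.

\begin{prop}[Provan \cite{P}]\label{prop:provan}
Let a plane graph be given, with two vertices $s,t$ on a common face and a rational probability on each edge. It is $\#{\rm P}$-hard to compute the probability that $s$ and $t$ are connected when the edges are retained independently with these probabilities.
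\end{prop}

\section{Deciding tightness in degree one}\label{sec:main}

Our aim in this section is to prove\,:

\begin{theo}\label{thm:main}
Given the triangles of a simplicial complex $X$ with $n$ vertices, one can decide in $O(n^8)$ steps whether $X$ is tight in degree one. Moreover, tightness can be decided in polynomial time for
\begin{enumerate}[{\rm (a)}]
\item all simplicial complexes of dimension at most two,
\item all weak pseudomanifolds of dimension three.
\end{enumerate}
\end{theo}

\begin{proof}[{\bf Proof-Sketch:}]
By Proposition \ref{prop:local} we have to test the holes of the graphs $G_v$, and there may be exponentially many. If $X$ is tight in degree one, each hole gives a surface $S$ of $X$. Some vertices outside $S$ may be {\em twins} of vertices of $S$, and can be substituted for them. The central fact is the following.
\smallskip
\par\noindent{\it For $u\in S$, every path in $G_u-S$ that has two non-adjacent neighbors on $C_u^S$ contains a twin.}
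\smallskip

\noindent It implies that two holes of $G_v$ with three consecutive vertices in common differ only by substitutions of twins. So it suffices to examine one hole through each path with three vertices, together with its twins.
\end{proof}

We begin with a count that will be used twice.

\begin{lemma}\label{lem:count}
Let the vertex set of a neighborly surface be the disjoint union of $U$ and $R$, where $|R|\geq 2$. Suppose that the vertices of $R$ are consecutive in the link of each $y\in U$. Then $|U|\leq |R|$.
\end{lemma}

\begin{proof}
Each $y\in U$ lies in at least $|R|-1$ triangles whose other two vertices are in $R$. Each edge inside $R$ lies in two triangles. Hence $|U|(|R|-1)\leq |R|(|R|-1)$.
\end{proof}

\begin{defn}{\rm
Let $S$ be a surface of $X$, let $w\in S$ and let $a\in V(X)-S$. We call $a$ a {\em twin of $w$} (with respect to $S$) if, for all distinct $x,y\in S$,
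\[
axy\in X \iff w\in\{x,y\} \ \mbox{ or }\ wxy\in X .
\]
A {\em twin of $S$} is a twin of some vertex of $S$.}
\end{defn}

Thus $a$ is a twin of $w$ if $G_a[S]$ is the wheel with hub $w$ and rim $C_w^S$. The hub is the only vertex of degree more than three in this wheel, so $a$ determines $w$.

\begin{lemma}\label{lem:vertex}
Let $X$ be tight in degree one. Let $S$ be a surface of $X$, let $u\in S$ and let $a\notin S$. If the neighbors of $a$ in $G_u$ that lie on $C_u^S$ do not form a clique, then $a$ is a twin of $S$.
\end{lemma}

\begin{proof}
Put $m=|S|$ and $H=G_a[S]$, and view $H$ as a graph drawn on the surface $X[S]$. For $x\in S$, the neighbors of $a$ in $G_x$ that lie on $C_x^S$ are exactly the $H$-neighbors of $x$. Call $x$ {\em rich} if they do not form a clique of $C_x^S$. So $u$ is rich.

Let $x$ be rich. Its $H$-neighbors cut $C_x^S$ into arcs, and no arc contains all the vertices of $C_x^S$. Each arc $Q$ forms an induced cycle of $G_x$ with $a$. We call $U=Q\cup x$ a {\em piece}. By Proposition \ref{prop:bds}, $U\cup a$ spans a neighborly surface. Hence $X[U]$ is a connected surface with boundary, and its boundary is the cycle $H[U]$, which passes through all of $U$. So the interior of $X[U]$ is a component of the complement of $H$ in $X[S]$. Since no neighborly surface has five vertices, either $|U|=3$ or $|U|\geq 5$. In the second case we call $U$ {\em big}.

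We claim that every vertex is rich. A vertex $y$ of a big piece $U$ is rich, because its two $H$-neighbors in $U$ are the two neighbors of $a$ on the hole $C_y^{U\cup a}$. Now let $y\neq u$ lie in no big piece. Then $y$ is the common end of two arcs of $C_u^S$ that are single edges, say $yc$ and $yc'$. So $u,c,c'$ are three $H$-neighbors of $y$, and $y$ is rich. This proves the claim.

Hence the pieces cover the surface, and each edge of $H$ lies in two of them. Let $e$ be the number of edges of $H$ and $f$ the number of pieces. By Proposition \ref{prop:local}, every cycle of $H$ bounds a $2$-chain of $X[S]$. Fix an $\FF$-orientation of $X[S]$. A $2$-chain with boundary in $H$ is a linear combination of the $f$ oriented pieces, and their sum has boundary zero. So the cycle space of $H$ has dimension at most $f-1$, which gives
\begin{equation}\label{eq:euler}
m-e+f\geq 2.
\end{equation}
If no piece were big, the left side would equal $m(7-m)/6\leq 1$. So there is a big piece.

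Suppose first that some piece has the form $U=S-w$. For $y\in U$, the arc $C_y^S-w$ ends at the two neighbors $p,q$ of $w$ on $C_y^S$. Hence $H[U]=C_w^S$. Also $yw\in H$, for otherwise $\{y,p,w,q\}$ would be a piece with four vertices. So $a$ is a twin of $w$.

It remains to exclude the case in which every big piece $U$ misses at least two vertices. The vertices of $S-U$ are consecutive on $C_y^S$ for each $y\in U$. So $|U|\leq m/2$ by Lemma \ref{lem:count}, and in particular $m\geq 10$. For $x\in S$ put
\[
\kappa(x)=1-\sum_{U\ni x}\Big(\frac12-\frac1{|U|}\Big).
\]
Then $\sum_x\kappa(x)=m-e+f\geq 2$ by (\ref{eq:euler}). Suppose that $\kappa(x)>0$, and that $x$ lies in $s$ big pieces and $t$ other pieces. Then $3s/10+t/6<1$. Counting the edges of $C_x^S$ gives
\begin{equation}\label{eq:link}
m-1=\sum_{U\ni x}(|U|-2)\leq s\Big(\frac m2-2\Big)+t .
\end{equation}
For $s=0,1,2$ we have $t\leq 5,4,2$ respectively, and (\ref{eq:link}) fails because $m\geq 10$. So $s=3$ and $t=0$.

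Let the three pieces at $x$ have sizes $5\leq k_1\leq k_2\leq k_3$. Then
\[
0<\kappa(x)=\frac1{k_1}+\frac1{k_2}+\frac1{k_3}-\frac12\leq\frac1{10}.
\]
The sizes are therefore $(5,5,k_3)$ with $k_3\leq 9$, or $(5,6,k_3)$ with $k_3\leq 7$. By the equality in (\ref{eq:link}), $m\leq 14$. But then $\sum_x\kappa(x)\leq 14/10<2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:path}
Let $X$ be tight in degree one. Let $S$ be a surface of $X$ and let $u\in S$. Let $P$ be a path in $G_u-S$ that contains no twin of $S$. Then the neighbors of $P$ on $C_u^S$ form a clique.
\end{lemma}

\begin{proof}
Among all counterexamples $(S,u,P)$, choose one in which $P=a_1\ldots a_t$ has the fewest vertices. By Lemma \ref{lem:vertex}, $t\geq 2$. Write $C=C_u^S$, and let $p,q$ be distinct non-adjacent neighbors of $P$ on $C$. By minimality $P$ is induced, and we may assume that $a_1$ is the only neighbor of $p$ on $P$ and $a_t$ is the only neighbor of $q$ on $P$.

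Let $N_1$ and $N_2$ be the sets of neighbors on $C$ of $P-a_t$ and $P-a_1$ respectively. By minimality both are cliques, with $p\in N_1$ and $q\in N_2$.

\smallskip
\noindent{\em Case 1: there is a vertex $w\in N_1\cap N_2$.}
Then $p,w,q$ are consecutive on $C$, with $N_1=\{p,w\}$ and $N_2=\{w,q\}$. So $(C-w)\cup P$ is a hole of $G_u$, and $S'=(S-w)\cup P$ is a surface of $X$. The vertex $w$ is adjacent to $p$ and $q$, so it is a twin of $S'$ by Lemma \ref{lem:vertex}.

The neighbors of a twin on $C_u^{S'}$ are either all the vertices or three consecutive ones. The first is impossible, since $C$ is a hole of length at least five. The second is impossible, since $p$ and $q$ are at distance at least three on $C_u^{S'}$.

\smallskip
\noindent{\em Case 2: $N_1\cap N_2=\emptyset$.}
Now the inner vertices of $P$ have no neighbors on $C$. Let $Q$ and $Q'$ be the two arcs of $C$ that run from $N_1$ to $N_2$ and have no inner vertex in $N_1\cup N_2$. Together they contain all the vertices of $C$. Neither does so alone, because $N_1\cup N_2$ is not a clique. Assume $|Q|\geq|Q'|$, so that $|Q|\geq 3$. Both $Q\cup P$ and $Q'\cup P$ are holes of $G_u$. Hence
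\[
T=Q\cup u\cup P\quad\mbox{and}\quad T'=Q'\cup u\cup P
\]
are surfaces of $X$.

Let $y\in Q'\cup u$. We claim that the vertices of $P$ are consecutive on $C_y^{T'}$. If not, take a maximal run $P'$ of vertices of $P$ on this hole. It is a path in $G_y-S$ with fewer than $t$ vertices, and it contains no twin of $S$. The two vertices next to it on the hole lie in $S$, and they are distinct and non-adjacent in $G_y$. So $(S,y,P')$ is a smaller counterexample. This proves the claim, and Lemma \ref{lem:count} gives $|Q'|+1\leq t$.

Now $R=C-Q$ is a non-empty path in $G_u-T$. It lies in $Q'$, so it has fewer than $t$ vertices. It is adjacent to both ends of $Q$, and these are non-adjacent vertices of $C_u^T$. By minimality, some $r\in R$ is a twin of some $w\in T$ with respect to $T$. Thus $rwy\in X$ for all $y\in T-w$.

If $w\in Q\cup u$, then the edge $rw$ lies in at least $|Q|\geq 3$ triangles of the surface $X[S]$, which is impossible. If $w\in P$, then $w$ has at least four neighbors in $G_r$ on $C_r^S$. So $w$ is a twin of $S$ by Lemma \ref{lem:vertex}, contrary to the choice of $P$.
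\end{proof}

\begin{defn}{\rm
A set $B\subseteq V(X)$ is a {\em block} of $X$ if it has the following two properties.
\begin{enumerate}[{\rm (B1)}]
\item There are an $\FF$-orientable neighborly surface $\Sigma$ with at least six vertices and a surjection $\pi:B\to V(\Sigma)$, such that a $3$-subset $\tau$ of $B$ is a face of $X$ if and only if $\pi(\tau)$ is a face of $\Sigma$.
\item For each $u\in B$ and each component of $G_u-B$, the neighbors of that component in $B$ form a clique of $G_u$.
\end{enumerate}}
\end{defn}

In (B1), note that $\pi(\tau)$ is a face whenever it has at most two elements.

\begin{lemma}\label{lem:block}
Let $X$ be tight in degree one, and let $S$ be a surface of $X$. Then $S$ together with all its twins is a block. One can take $\Sigma=X[S]$, with $\pi$ fixing $S$ and sending each twin of $w$ to $w$.
\end{lemma}

\begin{proof}
Let $B$ be this set, and call the fibers of $\pi$ {\em classes}. Let $a$ be a twin of $w$, and put $S'=(S-w)\cup a$. Then $\pi$ restricts to an isomorphism $X[S']\to X[S]$, and $w$ is a twin of $a$ with respect to $S'$. We show that $S'$ has the same classes as $S$.

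Let $b\neq a$ be a twin of $x$ with respect to $S$. If $x\neq w$, then $x$ has degree at least four in $G_b[S']$. So $b$ is a twin of $S'$ by Lemma \ref{lem:vertex}, and the hub must be $x$.

If $x=w$, then $G_b[S-w]=C_w^S$. For $y\in S-w$, the vertex $b$ is adjacent in $G_y$ to both neighbors of $a$ on $C_y^{S'}$. So again $b$ is a twin of $S'$. Every vertex of $S-w$ has degree at most three in $G_b[S']$, so the hub is $a$.

Thus each class of $S$ lies in the corresponding class of $S'$, and by symmetry they are equal. By repeated substitution, every transversal of the classes is a surface of $X$ with these same classes, and $\pi$ maps it isomorphically onto $X[S]$.

This proves (B1) for triples that meet three classes. If $x,y$ lie in one class and $z$ in another, then $y$ is a twin of $x$ with respect to a transversal through $x$ and $z$. So $xyz\in X$. If $x,y,z$ lie in one class, they therefore form a $3$-cycle of $G_u$ for any $u$ in another class. So $xyz\in X$ by Proposition \ref{prop:local}. Hence (B1) holds.

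Suppose that a component of $G_u-B$ has non-adjacent neighbors $x,y\in B$. By (B1), the vertices $u,x,y$ lie in three different classes. Lemma \ref{lem:path}, applied to a transversal through them, gives a contradiction. Hence (B2) holds.
\end{proof}

\begin{prop}\label{prop:char}
A simplicial complex $X$ is tight in degree one if and only if the following hold for every vertex $v$.
\begin{enumerate}[{\rm (i)}]
\item If $x,y,z$ form a $3$-cycle of $G_v$, then $xyz\in X$.
\item If $x,y,z$ are consecutive vertices on a hole of $G_v$, then some block contains $v,x,y,z$.
\end{enumerate}
\end{prop}

\begin{proof}
Necessity follows from Propositions \ref{prop:local} and \ref{prop:bds} and Lemma \ref{lem:block}.

Conversely, assume (i) and (ii). By Proposition \ref{prop:local} we need only show that each hole $C$ of $G_v$ bounds in $X[C]$. By (ii), some block $B$ contains $v$ and three vertices of $C$. Suppose that $C\not\subseteq B$, and take a maximal subpath of $C$ outside $B$. The two vertices next to it on $C$ are adjacent by (B2). As $C$ is induced, they are the only vertices of $C$ in $B$, a contradiction. So $C\subseteq B$.

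By (B1), a vertex with the same image as $v$ is adjacent to all other vertices of $G_v[B-v]$. Two vertices with the same image are adjacent in this graph and have the same further neighbors. Neither situation can occur on a hole. So $\pi$ is injective on $C\cup v$. It maps $C$ to a cycle in the link of $\pi(v)$, and hence onto this link. Thus $C\cup v$ spans a copy of $\Sigma$. Removing the star of $v$ from its fundamental cycle leaves a chain of $X[C]$ with boundary $\pm C$.
\end{proof}

The algorithm checks these two conditions.

\begin{proof}[{\bf Proof (Theorem \ref{thm:main}):}]
Condition (i) of Proposition \ref{prop:char} is checked in $O(n^4)$ steps, and we reject if it fails. Next, for every vertex $v$ and every induced path $x,y,z$ of $G_v$, we do the following.
\begin{enumerate}[1.]
\item Delete from $G_v$ the vertex $y$ and all its neighbors except $x$ and $z$. If no $x$-$z$ path remains, then $x,y,z$ lie on no hole, and we go on to the next quadruple. Otherwise a shortest such path forms a hole $C$ with $y$.
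\item Reject unless $S=C\cup v$ is an $\FF$-orientable surface of $X$.
\item Find all twins of $S$, and form $B$ and $\pi$ as in Lemma \ref{lem:block}. Reject unless (B1) and (B2) hold.
\end{enumerate}
We accept if no rejection occurs. There are $O(n^4)$ quadruples, and each takes $O(n^4)$ steps.

If $X$ is tight in degree one, then it is accepted, by Propositions \ref{prop:local} and \ref{prop:bds} and Lemma \ref{lem:block}. If $X$ is accepted, then (i) and (ii) have been verified, so $X$ is tight in degree one. This proves the first statement.

A complex of dimension at most two is tight if and only if it is neighborly and tight in degree one. This proves (a).

For (b), it remains to decide tightness in degree two. Let $L=\lk{X}{v}$. Each edge of $L$ lies in at most two triangles. Group the triangles of $L$ into components under adjacency along edges. The restriction of a $2$-cycle to a component is a cycle. It is determined by any one of its coefficients, and if it is non-zero then it uses the whole component.

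So the $2$-cycles of $L$ have a basis with disjoint supports, with at most one element for each component. A $2$-cycle with vertices in $W$ is a combination of basis elements with vertices in $W$. By Proposition \ref{prop:local}, it suffices to test whether each basis element bounds in the subcomplex induced on its own vertices. These are polynomially many systems of linear equations over the prime field of $\FF$. This proves (b).
\end{proof}

\begin{remark}{\rm
The field enters Proposition \ref{prop:char} only through the orientability of the surfaces. So tightness of a $2$-dimensional complex depends only on whether $\FF$ has characteristic two. Lemmas \ref{lem:vertex} and \ref{lem:path} follow a pattern from structural graph theory, in which one studies how vertices and paths attach to a hole in order to find clique cutsets (see \cite{BPV,CCKV}). For $3$-manifolds the blocks disappear\,:}
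\end{remark}

\begin{cor}
Let $X$ be a triangulated $3$-manifold, with or without boundary. If $X$ is tight in degree one, then every $G_v$ is chordal.
\end{cor}

\begin{proof}
Otherwise $X$ has a block as in Lemma \ref{lem:block}. If every class has at least two vertices, then by (B1) the graph $G_u$ contains $K_5$ for each $u$ in the block. But $G_u$ is planar. So some class is a single vertex $u$.

The link of $u$ is a sphere or a disc, so each of its holes bounds a disc in it. Choose a transversal $S$ and a disc $D$ bounded by $C_u^S$ so that $D$ has as few triangles as possible. Since $C_u^S$ has no chord, $D$ has interior vertices. None of them is a twin of $S$, since substituting it would give a smaller disc. By Lemma \ref{lem:path}, a component of the graph induced on the interior vertices has at most two neighbors on $\partial D$. This is impossible in a triangulated disc.
\end{proof}

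A triangulated $2$-sphere with a chordal edge graph is stacked. So for closed manifolds we recover the result of \cite{BDS2} that tight $3$-manifolds have stacked vertex links.

\section{Hardness of the $\sigma$- and $\mu$-vectors}\label{sec:mu}

Let $c(Y)$ be the number of components of a complex $Y$, and let $f_0(Y)$ be its number of vertices. Following \cite{BD} and \cite{B}, put
\[
\sigma_0(Y)=\sum_{W\subseteq V(Y)}\frac{c(Y[W])-1}{\binom{f_0(Y)}{|W|}},\qquad
\mu_1(X)=\sum_{v\in V(X)}\frac{1+\sigma_0(\lk{X}{v})}{1+f_0(\lk{X}{v})}.
\]
Bagchi and Datta \cite{BD} showed that a neighborly complex $X$ satisfies $\mu_1(X)\geq\beta_1(X;\FF)$, with equality exactly when $X$ is tight in degree one. By Theorem \ref{thm:main}, equality can be recognized in polynomial time. In contrast, we have\,:

\begin{theo}\label{thm:hard}
It is $\#{\rm P}$-hard to compute $\sigma_0$ for triangulated $2$-spheres. It is $\#{\rm P}$-hard to compute $\mu_1$, both for triangulated $3$-spheres and for neighborly $2$-dimensional complexes.
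\end{theo}

\begin{proof}
We reduce from Proposition \ref{prop:provan} by interpolation, in the manner of Valiant \cite{V}. Let $G$ be the given plane graph, with terminals $s$ and $t$.

\smallskip
\noindent{\em Passing from edges to vertices.}
Adding an edge of probability $1/2$ in series or in parallel changes a connection probability $r$ to $r/2$ or $(1+r)/2$. So series-parallel networks with $k$ such edges approximate any probability to within $2^{-k}$. The required answer is a multiple of the reciprocal of the product of the input denominators. By rounding, we may therefore assume that all edges have probability $1/2$. We may also assume that $G$ is connected and that every edge lies on an $s$-$t$ path.

Subdivide each edge with $\lambda=|V(G)|$ new vertices, and call the result $G'$. Declare $s,t$ open, and let every other vertex be open independently with probability $p$. Let $R'(p)$ be the probability that $G'$ has an open $s$-$t$ path. Then $R'(p)=F(p,p^\lambda)$, where $F(p,q)$ is the connection probability in $G$ when non-terminal vertices are retained with probability $p$ and edges with probability $q$. Since $F$ has degree less than $\lambda$ in $p$, the polynomial $R'$ determines $F$, and hence the answer $F(1,1/2)$.

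\smallskip
\noindent{\em Passing to a triangulated disc.}
Add vertices $b,d$ adjacent to $s$ and $t$, so that the cycle $Z=sbtd$ surrounds $G'$. The resulting graph is $2$-connected, so each inner face is bounded by a cycle $x_0\ldots x_{r-1}$. Fix $L=|V(G')|+1$, and triangulate each such face as follows.

Insert $L$ concentric cycles, each with vertices indexed by $\ZZ_{rL}$. Join $x_i$ to the vertices $iL,\ldots,(i+1)L$ of the first cycle. Join vertex $j$ of each cycle to vertices $j$ and $j+1$ of the next. Cone off the last cycle. A path through the new vertices between two non-consecutive $x_i$ then uses at least $L$ new vertices.

Let $\Delta$ be the resulting disc. Let $R(p)$ be the probability that $\Delta$ has an open $s$-$t$ path, given that $s,t$ are open and $b,d$ are closed. If fewer than $L$ interior vertices are open, such a path exists in $\Delta$ if and only if one exists in $G'$. Hence $R\equiv R'\pmod{p^L}$, and $R$ determines $R'$.

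\smallskip
\noindent{\em Computing $R$ from $\sigma_0$.}
For a complex $Y$, let $E_Y(p)$ be the expected value of $c(Y[W])$, where $W$ contains each vertex independently with probability $p$. The beta integral gives
\begin{equation}\label{eq:beta}
\int_0^1E_Y(p)\,dp=1+\frac{\sigma_0(Y)}{f_0(Y)+1}.
\end{equation}
For $\ell\geq1$, take an $s$-$t$ path with $\ell$ new inner vertices, and let $D_\ell$ be its suspension with apexes $b$ and $d$. Then $T_\ell=\Delta\cup D_\ell$ is a triangulated $2$-sphere. For every vertex set $W$,
\[
c(T_\ell[W])=c(\Delta[W])+c(D_\ell[W])-c(Z[W])+\varepsilon .
\]
Here $\varepsilon=1$ if $W\cap Z$ is $\{s,t\}$ or $\{b,d\}$ and these two vertices are connected in both $\Delta[W]$ and $D_\ell[W]$. Otherwise $\varepsilon=0$.

Suppose $W\cap Z=\{b,d\}$. As $\Delta$ is a triangulated disc, $b$ and $d$ are connected in $\Delta[W]$ if and only if no $s$-$t$ path avoids $W$. So the expected value of $\varepsilon$ is
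\[
p^2(1-p)^2\Big(p^\ell R(p)+\big(1-(1-p)^\ell\big)\big(1-R(1-p)\big)\Big).
\]
Integrating, and replacing $p$ by $1-p$ in the second term, we get
\[
\int_0^1\big(E_{T_\ell}-E_{D_\ell}\big)\,dp=K+\int_0^1p^{\ell+2}(1-p)^2\big(2R(p)-1\big)\,dp,
\]
where $K$ does not depend on $\ell$. The polynomial $E_{D_\ell}$ is found directly, by conditioning on $b$ and $d$.

By (\ref{eq:beta}), the values $\sigma_0(T_\ell)$ and $\sigma_0(T_{\ell+1})$ therefore give
\[
\int_0^1p^{\ell-1}\big(2R(p)-1\big)\,p^3(1-p)^3\,dp .
\]
The degree of $R$ is less than $N=f_0(\Delta)$. The equations for $\ell=1,\ldots,N$ form a linear system for the coefficients of $2R-1$. Its matrix is the Gram matrix of $1,p,\ldots,p^{N-1}$ for the weight $p^3(1-p)^3$. This matrix is invertible, and its entries are rationals of polynomial size. So $R$ is obtained in polynomial time. This proves the first statement.

\smallskip
\noindent{\em Passing to $\mu_1$.}
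Let $T$ be a triangulated $2$-sphere. In its suspension, two vertex links equal $T$, and the others are suspensions of cycles. Alternatively, take the cone over the edge graph of $T$ and add all missing edges. In this neighborly $2$-dimensional complex, one link is the edge graph of $T$, and the others are forests.

A forest $Y$ with $f_1$ edges has $E_Y(p)=f_0(Y)\,p-f_1p^2$. For the suspension of a cycle, $E_Y$ is again found by conditioning on the apexes. So in both cases $\mu_1$ determines $\sigma_0(T)$ in polynomial time, by (\ref{eq:beta}).
\end{proof}

\end{document}
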